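# Fixed point theorems without distality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glasner and Megrelishvili generalized the Ryll-Nardzewski theorem to fragmented distal systems. We show that distality can be replaced by a much weaker condition: the maps are injective and there is no proximal set of cardinality continuum. For a fragmenting metric, the absence of a fixed point forces almost every random product of suitable maps to contract a Cantor set, and for groups it forces Li–Yorke chaos. The main tool is an invariance principle for arbitrary injective Borel maps. We also prove a nonlinear version and show that, in duals of separable Banach spaces, fragmentability cannot be weakened.

## 1. Known and new results

A *compact $S$-system* is a nonempty compact Hausdorff space $X$ on which a semigroup $S$ acts by continuous maps. It is *affine* if $X$ is a convex subset of a locally convex space and the maps are affine. Measures on compact spaces are Radon probability measures. We write $\mathfrak c=2^{\aleph_0}$.

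Let $\xi$ be a uniform structure on the set $X$, not necessarily related to its topology. A set $F$ is *$\varepsilon$-small* if $F\times F\subset\varepsilon$.

- $X$ is *$\xi$-nonsensitive* if, for each $\varepsilon\in\xi$, it has a nonempty open $\varepsilon$-small subset.
- $X$ is *$\xi$-fragmented* if every nonempty closed subspace is $\xi$-nonsensitive.
- $C\subset X$ is *$\xi$-proximal* if for every finite $F\subset C$ and every $\varepsilon\in\xi$ there is $s\in S$ such that $sF$ is $\varepsilon$-small.
- The action is *$\xi$-distal* if there is no two-point $\xi$-proximal set.

Weakly compact subsets of locally convex spaces are fragmented by the uniformity of the space. Weak\* compact subsets of duals of Asplund spaces are fragmented by the norm. See [GM, Lemmas 1.1 and 1.3].

### Previous results

**Theorem (Glasner–Megrelishvili [GM, Theorems 1.5 and 1.6]).** *Let $X$ be a compact $S$-system such that*

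1. *$X$ is $\xi$-fragmented, or $X$ is minimal and $\xi$-nonsensitive;*
2. *the action is $\xi$-distal.*

*Then $X$ has an invariant measure. Hence every affine compact $S$-system containing a continuous equivariant image of $X$ has a fixed point.*

This contains the theorems of Ryll-Nardzewski [RN], Namioka–Phelps [NP] and Furstenberg [Fu]. Its proof is a reduction to Furstenberg's theorem. Wiśnicki [W1] later proved versions for nonexpansive maps; see also [W2, MW]. The extensions known to me keep distality, or replace it by an assumption on $S$ such as amenability.

A related line of work is the *invariance principle*: a stationary measure is invariant unless random products contract. It is known for projective maps and diffeomorphisms, by work of Furstenberg, Ledrappier, Baxendale, Crauel and Avila–Viana. See the survey [Le] and the recent entropy formula of Brown and Rodriguez Hertz [BRH]. Malicet [Ma] proved it for circle homeomorphisms. These results give exponential rates, but use smoothness or one-dimensionality.

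On general compact metric spaces, asymptotic pairs and Li–Yorke chaos follow from positive entropy or positive relative entropy [BHR, BGKM, Zh, KL]. That hypothesis can fail when there is no invariant measure. For example, random circle homeomorphisms always have zero fibre entropy.

### New results

**Theorem A.** *The Glasner–Megrelishvili theorem remains true when (2) is replaced by*

> (2′) *every $s\in S$ acts injectively on $X$, and $X$ has no $\xi$-proximal subset of cardinality $\mathfrak c$.*

*Moreover, under (1) and (2′), if $\mu$ is a finitely supported probability on $S$, then every $\mu$-stationary measure on $X$ is invariant under $\operatorname{supp}\mu$.*

Here $\nu$ is *$\mu$-stationary* if $\nu=\sum_s\mu(s)\,s_*\nu$. Condition (2) implies (2′), and Section 7 shows that the improvement is strict. No metrizability or countability is assumed.

For a fragmenting metric, such as the norm on a weakly compact set, we prove more. In the next theorem $\omega_1,\omega_2,\dots$ are independent with law $\mu$.

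**Theorem B.** *Let $X$ be a compact $S$-system with injective maps, fragmented by a metric $d$. Let $\mu$ be a finitely supported probability on $S$, and suppose that some $\mu$-stationary measure is not invariant under $\operatorname{supp}\mu$. Then for almost every $\omega$ there is a Cantor set $K\subset X$ with the following properties.*

*(i) $\operatorname{diam}_d(\omega_n\cdots\omega_1K)\to0$ along a set of integers of density one. If $d$ is totally bounded, the whole sequence converges to $0$.*

*(ii) If the semigroup generated by $\operatorname{supp}\mu$ is a group $G$, then any distinct $x,y\in K$ satisfy $d(gx,gy)>\delta$ for infinitely many $g\in G$. Here $\delta>0$ does not depend on $\omega,x,y$.*

For a group action, call $K$ *$\delta$-scrambled* if all distinct $x,y\in K$ satisfy $\inf_g d(gx,gy)=0$, and $d(gx,gy)>\delta$ for infinitely many $g$.

**Corollary.** *Let $X$ and $d$ be as in Theorem B. Suppose $X$ has no invariant measure, as happens when $X$ lies in an affine compact system without fixed points. Then there is a finite $A\subset S$ such that the conclusion of Theorem B holds whenever $\operatorname{supp}\mu\supset A$. If $S$ is a group, $X$ contains a $\delta$-scrambled Cantor set for some $\delta>0$.*

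*In particular, a group of homeomorphisms of a compact metric space either preserves a measure or is Li–Yorke chaotic.*

Both theorems follow from a measurable invariance principle, Theorem C in Section 3, which needs no continuity, compactness or moment assumption. We do not use Furstenberg's theorem. Section 6 gives a nonlinear version of Theorem A and addresses two questions of Wiśnicki.

The last result concerns hypothesis (1). Following [GM, Definition 1.9], a Banach space $V$ has the *dual system fixed point property* if every norm-distal affine system on a weak\* compact convex subset of $V^*$ has a fixed point. Asplund spaces have this property, and examples of spaces without it were known [NP, GM].

**Theorem D.** *A separable Banach space has the dual system fixed point property if and only if it is Asplund.*

## 2. An entropy lemma

The following lemma is a form of the Pinsker formula behind the Rokhlin–Sinai construction of excellent partitions [RS]; compare [Gl, Lemma 18.2]. The idea of using such partitions to find asymptotic pairs is due to Blanchard, Host and Ruette [BHR]. We need a version relative to a $\sigma$-algebra that is only sub-invariant.

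**Lemma 1.** *Let $T$ preserve a probability measure. Let $\mathcal A$ be a sub-$\sigma$-algebra with $T^{-1}\mathcal A\subset\mathcal A$, and let $\beta$ be a finite $\mathcal A$-measurable partition. For a sub-$\sigma$-algebra $\mathcal C$, put*
$$e(\mathcal C)=H(\beta\mid T^{-1}\mathcal C).$$
*Given finite partitions $P_1,P_2,\dots$ and $\eta>0$, there are integers $n_k\ge0$ such that*
$$\mathcal A'=\mathcal A\vee\bigvee_{k\ge1}\bigvee_{j\ge n_k}T^{-j}P_k$$
*satisfies $e(\mathcal A')\ge e(\mathcal A)-\eta$.*

*Proof.* First consider one finite partition $P$. Put
$$P_j^N=\bigvee_{i=j}^{j+N-1}T^{-i}P,\qquad c_j(N)=H(P_j^N\mid\mathcal A),\qquad a_N=c_0(N).$$
For $j\ge1$, invariance of the measure gives
$$c_j(N)\le H(P_j^N\mid T^{-1}\mathcal A)=c_{j-1}(N).$$
Therefore
$$a_{n+N}\le a_n+c_n(N)\le a_n+a_N,\tag{2.1}$$
and the finite limit $h=\lim a_N/N$ exists.

Define $b_j(N)=e(\mathcal A)-H(\beta\mid T^{-1}\mathcal A\vee P_j^N)\ge0$. By symmetry of conditional mutual information, and since $\beta\vee T^{-1}\mathcal A\subset\mathcal A$,
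$$b_j(N)=H(P_j^N\mid T^{-1}\mathcal A)-H(P_j^N\mid\beta\vee T^{-1}\mathcal A)\le c_{j-1}(N)-c_j(N).$$
Summing over $j$ and using (2.1), we get
$$\sum_{j=1}^n b_j(N)\le a_N-c_n(N)\le a_n-(a_{N+n}-a_N).$$

As $N\to\infty$, the martingale theorem shows that $b_j(N)$ increases to
$$b_j=e(\mathcal A)-e\Big(\mathcal A\vee\bigvee_{i\ge j-1}T^{-i}P\Big).$$
Telescoping along multiples of $n$ gives $\limsup_N(a_{N+n}-a_N)\ge nh$. Hence
$$\sum_{j=1}^n b_j\le a_n-nh=o(n),$$
so $\inf_j b_j=0$. This proves the lemma for one partition.

The enlarged $\sigma$-algebra is again sub-invariant and contains $\beta$. We may therefore add the $P_k$ successively, losing at most $2^{-k}\eta$ at step $k$. The martingale theorem gives the assertion in the limit. ∎

## 3. A measurable invariance principle

In this section $(X,d)$ is a Borel subset of a complete separable metric space, and $(A,\mu)$ is a standard Borel probability space. Let $(a,x)\mapsto f_a(x)$ be a Borel map $A\times X\to X$ such that every $f_a$ is injective.

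Put $\Omega=A^{\mathbb N}$ and $\mathbb P=\mu^{\mathbb N}$. Let $\theta$ be the shift on $\Omega$, and write
$$f_\omega^n=f_{\omega_n}\circ\cdots\circ f_{\omega_1},\qquad T(\omega,x)=(\theta\omega,f_{\omega_1}x).$$

A Borel probability $\nu$ on $X$ is *stationary* if $\nu=\int (f_a)_*\nu\,d\mu(a)$. It is *invariant* if $(f_a)_*\nu=\nu$ for almost every $a$. A stationary $\nu$ is *ergodic* if $\nu(B)\in\{0,1\}$ whenever $1_B(f_ax)=1_B(x)$ for $\mu\times\nu$-almost every $(a,x)$.

If $\nu$ is stationary, $T$ preserves $m=\mathbb P\times\nu$. If $\nu$ is also ergodic, then $m$ is $T$-ergodic [Ki, Theorem I.2.1].

**Theorem C.** *Let $\nu$ be stationary, ergodic and not invariant. Let $Z_1\subset\Omega\times X$ be a Borel set with $m(Z_1)=1$. Then for almost every $\omega$ there is a Cantor set $K\subset X$ with $\{\omega\}\times K\subset Z_1$ such that:*

*(i) $\operatorname{diam}f_\omega^n(K)\to0$ along a set of density one, and along all integers if $X$ is totally bounded;*

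*(ii) if all $f_a$ lie in a countable group $G$ of Borel bijections of $X$, then distinct $x,y\in K$ satisfy $d(gx,gy)>\delta$ for infinitely many $g\in G$, where $\delta>0$ does not depend on $\omega,x,y$.*

The idea is to record the orbit with increasing precision, but only at late times. By Lemma 1 this record reveals almost nothing about the first random map. The exact position after the first step does reveal something, because $\nu$ is not invariant. So many points must share the same record.

*Proof.* Let $\mathcal B$ be the Borel $\sigma$-algebra of $\Omega\times X$, and let $\mathcal F\subset\mathcal B$ be generated by the coordinate $\omega$.

**Step 1: an entropy gap.** Since $\nu$ is not invariant and the Borel sets of $X$ are countably generated, there are Borel sets $A_0\subset A$ and $B\subset X$ with
$$\int_{A_0}\nu(f_a^{-1}B)\,d\mu(a)\ne\mu(A_0)\nu(B).$$
Let $\beta$ be the partition according to whether $\omega_1\in A_0$. It is independent of $T^{-1}\mathcal F$, but not of $T^{-1}\mathcal B$. With $e$ as in Lemma 1, it follows that
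$$\gamma:=e(\mathcal F)-e(\mathcal B)>0.\tag{3.1}$$

**Step 2: a map with contracted fibres.** Choose finite Borel partitions $P_k$ of $X$ whose cells have diameter at most $1/k$, apart from one exceptional cell $B_k$ with $\nu(B_k)\le1/k$. If $X$ is totally bounded, take $B_k=\emptyset$. Regard $P_k$ also as a partition of $\Omega\times X$.

Apply Lemma 1 to $\mathcal F$ with $\eta=\gamma/3$. With the resulting integers $n_k$, define
$$\pi(\omega,x)=\Big(\omega,\ \big(P_k(f_\omega^jx)\big)_{k\ge1,\ j\ge n_k}\Big),$$
where $P_k(y)$ is the cell containing $y$. This is a Borel map into a standard Borel space $W$. The $\sigma$-algebra $\mathcal A$ generated by $\pi$ is sub-invariant, and
$$e(\mathcal A)\ge e(\mathcal F)-\gamma/3.\tag{3.2}$$
Note that $\pi z=\pi z'$ implies $\pi Tz=\pi Tz'$.

For $w\in W$ with first coordinate $\omega$, put $C_w=\{x:\pi(\omega,x)=w\}$. Disintegrate $m$ over $\pi$. For $\pi_*m$-almost every $w$, the conditional measure is carried by $\{\omega\}\times C_w$. We identify it with a probability $\lambda_w$ on $C_w$.

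If $x\in C_w$, $j\ge n_k$ and $f_\omega^jx\notin B_k$, then
$$\operatorname{diam}f_\omega^j(C_w)\le1/k.\tag{3.3}$$
By the ergodic theorem, for almost every $(\omega,x)$ and every $k$, the set $\{j:f_\omega^jx\in B_k\}$ has density at most $1/k$. Hence, for almost every $w$ and every $\varepsilon>0$, the set $\{j:\operatorname{diam}f_\omega^j(C_w)>\varepsilon\}$ has density zero. This is equivalent to convergence to $0$ along a set of density one. In the totally bounded case, (3.3) holds for all $j\ge n_k$. Thus almost every $C_w$ satisfies (i).

**Step 3: the key claim.** Call a Borel set $E\subset\Omega\times X$ *$r$-locating* if it has the following property: whenever $z=(\omega,x)$ and $z'=(\omega,x')$ satisfy $\pi z=\pi z'$, and $T^jz,T^jz'\in E$ for some $j\ge0$, we have $d(x,x')\le r$.

*Claim. There is $r>0$ such that every $r$-locating set is null.*

Suppose instead that for each $k$ there is a $(1/k)$-locating set $E_k$ with $m(E_k)>0$. Apply Lemma 1 to $\mathcal A$ and the partitions $\{E_k,E_k^c\}$, with $\eta=\gamma/3$. This gives integers $l_k$ such that the $\sigma$-algebra $\mathcal A'$ generated by $\mathcal A$ and all $T^{-j}E_k$ with $j\ge l_k$ satisfies, by (3.2),
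$$e(\mathcal A')\ge e(\mathcal F)-2\gamma/3.\tag{3.4}$$

By ergodicity, the Borel set $Z_0$ of points that visit every $E_k$ infinitely often is conull. Suppose $z,z'\in Z_0$ are not separated by $\mathcal A'$. Then $\pi z=\pi z'$, so we can write $z=(\omega,x)$ and $z'=(\omega,x')$. For each $k$ there is $j\ge l_k$ with $T^jz\in E_k$, and then $T^jz'\in E_k$ as well. So $d(x,x')\le1/k$ for every $k$, and $z=z'$.

Thus the countably generated $\sigma$-algebra $\mathcal A'$ separates the points of $Z_0$. By the Lusin–Souslin theorem [Ke, 15.1], $\mathcal A'=\mathcal B$ modulo null sets. Since $T$ preserves $m$, we get $e(\mathcal A')=e(\mathcal B)$. This contradicts (3.1) and (3.4), and proves the claim. Fix $r$ as in the claim and put $\delta=r/2$.

**Step 4: the fibres are large.** We use the following observation.

> (∗) Let $R\subset X\times X$ be Borel, and suppose $(\lambda_w\times\lambda_w)(R)>0$ for a set of $w$ of positive measure. Then there is a Borel map $y:W\to X$ such that $E_R=\{(\omega,x):(x,y(\pi(\omega,x)))\in R\}$ has positive measure.

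Indeed, by Fubini's theorem, the Borel set $\{(w,y):\lambda_w\{x:(x,y)\in R\}>0\}$ projects onto a set of positive measure. The Jankov–von Neumann theorem [Ke, 18.1] gives a measurable selection. After extending it by a constant and changing it on a null set, we may take it to be Borel on $W$.

First let $R$ be the diagonal. Then any set $E_R$ as in (∗) meets each fibre of $\pi$ at most once. If $\pi z=\pi z'$ and $T^jz,T^jz'\in E_R$, it follows that $T^jz=T^jz'$. Since $f_\omega^j$ is injective, $z=z'$. So $E_R$ is $r$-locating, and hence null. By (∗), almost every $\lambda_w$ is nonatomic.

In the situation of (ii), next let
$$R=\{(x,y):d(gx,gy)\le\delta\text{ for all but finitely many }g\in G\}.$$
Suppose some $E_R$ has positive measure. Since $G$ is countable, there is a finite $F\subset G$ such that
$$E'=\{(\omega,x):d\big(gx,\,g\,y(\pi(\omega,x))\big)\le\delta\text{ for all }g\notin F\}$$
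has positive measure. By separability, $X$ is a countable union of Borel sets $B$ with $\operatorname{diam}(gB)\le r$ for all $g\in F$. For one of them, $E=E'\cap(\Omega\times B)$ has positive measure.

If $(\omega,u)$ and $(\omega,u')$ are points of $E$ in the same fibre of $\pi$, then $d(gu,gu')\le r$ for every $g\in G$. Applying this to $T^jz,T^jz'$ with $g=(f_\omega^j)^{-1}$ shows that $E$ is $r$-locating. This contradicts the claim. By (∗), $(\lambda_w\times\lambda_w)(R)=0$ for almost every $w$.

**Step 5: the Cantor set.** We use the measure form of Mycielski's theorem [My]. If $\lambda$ is a nonatomic Borel probability on a Polish space and $N$ is a $\lambda\times\lambda$-null set, then there is a Cantor set with no pair of distinct points in $N$.

For almost every $w$, the set $C_w'=\{x\in C_w:(\omega,x)\in Z_1\}$ is $\lambda_w$-conull. Apply Mycielski's theorem in the completion of $X$. Let $N$ consist of the pairs with a coordinate outside $C_w'$, together with the relation $R$ in case (ii). We obtain a Cantor set $K\subset C_w'$ with the required properties. The first coordinate of $w$ has law $\mathbb P$, so such a set exists for almost every $\omega$. ∎

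## 4. Proof of Theorem B and the Corollary

We begin with three standard facts about a compact $S$-system $X$.

**(a)** If every finite subset of $S$ has a common invariant measure, then so does $S$, by weak\* compactness.

**(b)** Let $\mu$ be finitely supported. The $\mu$-stationary measures form a compact convex set, which is nonempty by the Markov–Kakutani theorem. Its extreme points are ergodic, because the normalized restriction of a stationary measure to an almost invariant set is stationary. By the Krein–Milman theorem, if some stationary measure is not invariant under $\operatorname{supp}\mu$, then some ergodic one is not.

**(c)** The barycentre of an invariant measure on an affine compact system is a fixed point.

We also need the well-known Lusin property of fragmenting metrics.

**Lemma 2.** *Let $X$ be compact and fragmented by a metric $d$, let $\nu$ be a measure on $X$, and let $\eta>0$. There is a compact $L\subset X$ with $\nu(L)>1-\eta$ on which $d$ induces the given topology.*

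*Proof.* Fix $j\ge1$. Take a maximal disjoint family of compact sets that have positive measure and $d$-diameter at most $1/j$. This family is countable.

Its union is conull. Otherwise the complement contains a compact set $C$ of positive measure. The support of $\nu|_C$ has a nonempty relatively open subset of diameter at most $1/j$. That subset has positive measure, so it contains a compact set of positive measure, contrary to maximality.

Let $L^{(j)}$ be a finite union of members of the family with $\nu(L^{(j)})>1-2^{-j}\eta$, and put $L=\bigcap_jL^{(j)}$. For each $j$, the set $L$ has a finite relatively clopen partition into sets of diameter at most $1/j$. So the identity $L\to(L,d)$ is continuous, and by compactness it is a homeomorphism. ∎

*Proof of Theorem B.* By (b), choose an ergodic stationary measure $\nu$ that is not invariant. By Lemma 2 it is carried by a set $X_0=\bigcup_iL_i$, where each $L_i$ is compact and the two topologies agree on it. Both topologies give the same Borel subsets of $X_0$. Also, $(X_0,d)$ is $\sigma$-compact, so it is separable and Borel in its completion.

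Let $S_\mu$ be the countable semigroup generated by $\operatorname{supp}\mu$. Stationarity gives $s_*\nu\ll\nu$ for all $s\in S_\mu$. Hence
$$X_1=X_0\cap\bigcap_{s\in S_\mu}s^{-1}X_0$$
is a conull Borel set, and $S_\mu$ acts on $(X_1,d)$ by Borel injections. If $S_\mu$ is a group, these maps are bijections.

Theorem C now gives a Cantor set in $(X_1,d)$ satisfying (i) and (ii). Its intersection with some $L_i$ is uncountable and compact. This intersection contains a set that is a Cantor set in both topologies, and (i) and (ii) pass to subsets. ∎

*Proof of the Corollary.* By (c), a subsystem of an affine compact system without fixed points has no invariant measure. If $X$ has no invariant measure, (a) gives a finite $A\subset S$ with no common invariant measure. By (b), Theorem B applies whenever $\operatorname{supp}\mu\supset A$. If $S$ is a group, take $\mu$ with symmetric support. Then (i) and (ii) show that $K$ is $\delta$-scrambled. ∎

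## 5. Proof of Theorem A

Assume (1) and that the maps are injective. Let $\mu$ have finite support $A$, and let $\nu$ be an ergodic stationary measure that is not $A$-invariant. By (a)–(c), it suffices to construct a $\xi$-proximal set of cardinality $\mathfrak c$. We find a contracted Cantor set in a metric factor and lift it using idempotents.

**Step 1: a metric factor with injective maps.** Choose $\varphi_0\in C(X)$ with $\int\varphi_0\circ a\,d\nu\ne\int\varphi_0\,d\nu$ for some $a\in A$.

Each $a\in A$ is a homeomorphism onto a closed subset of $X$. By Tietze's theorem, every $\varphi\in C(X)$ therefore equals $\psi\circ a$ for some $\psi\in C(X)$. So there is a countable set $\Phi\subset C(X)$ containing $\varphi_0$ such that, for all $\varphi\in\Phi$ and $a\in A$,
$$\varphi\circ a\in\Phi\qquad\text{and}\qquad\varphi=\psi\circ a\ \text{ for some }\psi\in\Phi.$$

Put $q=(\varphi)_{\varphi\in\Phi}:X\to\mathbb R^\Phi$ and $Y=q(X)$. The first property shows that each $a\in A$ induces a continuous self-map of $Y$. The second shows that this map is injective. The measure $q_*\nu$ is stationary and ergodic. It is not invariant, since $\varphi_0\in\Phi$.

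Let $T$ and $T_Y$ be the skew products on the compact spaces $Z=\Omega\times X$ and $\Omega\times Y$. Both are continuous. By Poincaré recurrence, almost every point of the metrizable space $\Omega\times Y$ is $T_Y$-recurrent. Apply Theorem C with a compatible metric on $Y$, taking $Z_1$ to be the set of recurrent points. We obtain $\omega\in\Omega$ and a Cantor set $K\subset Y$ such that
$$\operatorname{diam}f_\omega^n(K)\to0,\qquad(\omega,y)\text{ is recurrent for every }y\in K.\tag{5.1}$$

**Step 2: lifting $K$.** Let
$$\mathcal E=\bigcap_N\overline{\{T^n:n\ge N\}}\subset Z^Z,$$
with the topology of pointwise convergence. This is a compact semigroup under composition, and $p\mapsto pr$ is continuous for each $r$. Put $\hat q=\mathrm{id}\times q$ and $D=\{\omega\}\times q^{-1}(K)$. By (5.1), $\hat q(pD)$ is a single point for every $p\in\mathcal E$.

The set $\Gamma=\{p\in\mathcal E:pD\subset D\}$ is closed and stable under composition. For $p\in\Gamma$, define $\kappa(p)\in K$ by $\hat q(pD)=\{(\omega,\kappa(p))\}$. Then $\kappa$ is continuous and $\kappa(pr)=\kappa(p)$.

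The map $\kappa$ is onto. Given $y\in K$, choose $n_i\to\infty$ with $T_Y^{n_i}(\omega,y)\to(\omega,y)$. Any cluster point $p$ of $(T^{n_i})$ satisfies $\hat q(pD)=\{(\omega,y)\}$. So $p\in\Gamma$ and $\kappa(p)=y$.

Let $I$ be a minimal nonempty closed left ideal of $\Gamma$. For $y\in K$, the set $I\cap\kappa^{-1}(y)$ is a closed subsemigroup. It is nonempty, since it contains $pr$ whenever $\kappa(p)=y$ and $r\in I$. By the Ellis–Numakura lemma it contains an idempotent $v_y$. Minimality gives $Iv_y=I$, so
$$rv_y=r\qquad\text{for all }r\in I.$$

Fix $z\in D$ and put $z_y=v_yz=(\omega,x_y)$. Since $q(x_y)=y$, the set $C=\{x_y:y\in K\}$ has cardinality $\mathfrak c$. Moreover,
$$v_{y'}z_y=z_{y'}\qquad\text{for all }y,y'\in K.\tag{5.2}$$

**Step 3: $C$ is $\xi$-proximal.** Fix $y_0\in K$, a finite set $F\subset K$, and $\varepsilon\in\xi$. By (5.2) with $y'=y_0$, every neighbourhood $U$ of $z_{y_0}$ has the following property:
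$$\text{there is }n\ge1\text{ such that }T^nz_y\in U\text{ for all }y\in F.\tag{5.3}$$

Suppose first that $X$ is minimal and nonsensitive. We argue as in [GM, Lemma 1.2]. Choose a nonempty open $\varepsilon$-small set $O$, and $s\in S$ with $sx_{y_0}\in O$. Applying (5.3) to $U=\Omega\times s^{-1}O$ gives $sf_\omega^nx_y\in O$ for all $y\in F$.

Now suppose that $X$ is fragmented. Let $X'$ be the closure of $\{f_\omega^kx_{y_0}:k\ge0\}$. By (5.2), every $z_y$ lies in the closure of the $T$-orbit of $z_{y_0}$. Therefore $f_\omega^nx_y\in X'$ for all $n$ and $y$.

Choose an open set $O$ such that $O\cap X'$ is nonempty and $\varepsilon$-small, and choose $k$ with $f_\omega^kx_{y_0}\in O$. Applying (5.3) to $U=T^{-k}(\Omega\times O)$ gives $f_\omega^{n+k}x_y\in O\cap X'$ for all $y\in F$.

In both cases an element of $S$ maps $\{x_y:y\in F\}$ to an $\varepsilon$-small set. So $C$ is $\xi$-proximal. ∎

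## 6. Nonexpansive maps

Wiśnicki [W1, Questions 1 and 2] asked whether his nonlinear theorem extends to Namioka–Phelps spaces, and whether [GM, Theorems 1.5 and 1.6] have nonlinear counterparts. The next proposition gives such a counterpart, with (2′) in place of distality. The passage from an invariant measure to a fixed point follows [W1, W2], which use ideas of Bartoszek and DeMarr.

**Proposition 3.** *Let $Q$ be a nonempty compact convex subset of a locally convex space $(V,\tau)$. Let $\mathcal N$ be a separating family of $\tau$-lower semicontinuous seminorms on $V$, with associated uniformity $\xi$. Let $S$ act on $Q$ by $\tau$-continuous maps that are nonexpansive for every $p\in\mathcal N$. If $Q$ is $\xi$-fragmented and satisfies (2′), then $S$ has a fixed point in $Q$.*

*Proof.* The hypotheses pass to subsystems, so we may assume that $Q$ has no proper nonempty closed convex invariant subset. Let $X\subset Q$ be a minimal subsystem. Theorem A gives an invariant measure $\nu$ on $X$. Its support is invariant, so it is $X$. Each $sX$ is closed and conull, so $sX=X$.

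Fix $p\in\mathcal N$ and $\varepsilon>0$. Closed $p$-balls are $\tau$-closed. By fragmentability, some closed ball $B_p(x,\varepsilon)$ with $x\in X$ has measure $c>0$. By nonexpansiveness and invariance, each $B_p(sx,\varepsilon)$ has measure at least $c$. At most $1/c$ of these balls can be pairwise disjoint. So finitely many closed balls of radius $2\varepsilon$ cover $Sx$, and hence cover its closure $X$. Thus $X$ is $p$-totally bounded.

Suppose $r=\operatorname{diam}_pX>0$. Take an $r/2$-net $x_1,\dots,x_N$ in $X$, and let $u$ be its average. For every $y\in X$,
$$p(u-y)\le r':=r-\frac r{2N}.$$
So the set $\{v\in Q:p(v-y)\le r'\text{ for all }y\in X\}$ is nonempty, closed and convex. It is invariant because $sX=X$, and hence it equals $Q$. This gives $r\le r'$, a contradiction. Since $\mathcal N$ is separating, $X$ is a single point. ∎

By the definition of a Namioka–Phelps space [GM, Definition 1.10], the fragmentability hypothesis holds for equicontinuous weak\* compact convex subsets of its dual. Here $\mathcal N$ consists of the seminorms of uniform convergence on bounded sets. This answers the first question for these seminorms.

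In the nonlinear setting the hypotheses cannot be imposed only on a subsystem. On $Q=\{(t,u):|t|+|u|\le1\}$ with the maximum norm, the maps
$$a_\pm(t,u)=\Big(-t,\ \frac{u\pm(1-|t|)}2\Big)$$
are injective and nonexpansive. Both interchange $(1,0)$ and $(-1,0)$, so these two points form a distal subsystem. But their only fixed points are $(0,1)$ and $(0,-1)$, respectively.

## 7. Sharpness and proof of Theorem D

**Theorem A is a strict improvement.** Let the nonamenable group $F_2\times\mathbb Z$ act on the product of the profinite completion of $F_2$ and a Sturmian subshift. This system is minimal. For its own uniformity, proximal sets have at most two points, so Theorem A applies. The system is not distal, so by [GM, Lemma 1.2] no uniformity satisfies (1) and (2).

**The cardinal is optimal.** The action of $SL_2(\mathbb Z)$ on the real projective line has no invariant measure, and the whole space has cardinality $\mathfrak c$.

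**Injectivity cannot be dropped.** The two constant maps of a two-point space have no common invariant measure.

*Proof of Theorem D.* Asplund spaces have the property by [NP], or by Theorem A. Conversely, let $V$ be separable and not Asplund, so that $V^*$ is nonseparable.

Let $\Delta=\{0,1\}^{\mathbb N}$, and write $[t]$ for the cylinder determined by a finite word $t$. Stegall's theorem [St, Theorem 1] gives a bounded operator $J:V\to C(\Delta)$ and vectors $v_t\in V$ such that
$$\|v_t\|\le2,\qquad\sum_t\|Jv_t-1_{[t]}\|_\infty<\tfrac14.$$

We first make this approximation exact. The functionals $\ell_t(\varphi)=\varphi(t01^\infty)-\varphi(t1^\infty)$ have norm at most $2$. Also, $\ell_t(1_{[t'0]})$ equals $1$ if $t=t'$ and $0$ otherwise. Hence the operator
$$U\varphi=\varphi+\sum_t\ell_t(\varphi)\,(Jv_{t0}-1_{[t0]})$$
satisfies $\|U-\mathrm{Id}\|\le\frac12$ and $U1_{[t0]}=Jv_{t0}$. In particular, $U$ is invertible.

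Put $\iota(x_1x_2\dots)=x_10x_20\dots$, and define $R:V\to C(\Delta)$ by $Rv=(U^{-1}Jv)\circ\iota$. Then
$$Rv_{t_10t_20\dots t_n0}=1_{[t_1\dots t_n]}\qquad(n\ge1).$$
So every finite signed measure $\rho$ on $\Delta$ satisfies
$$\|R^*\rho\|\ge\tfrac12N(\rho),\qquad\text{where }N(\rho)=\sup_{t\ne\emptyset}|\rho([t])|.\tag{7.1}$$
Since $N(\rho)>0$ for $\rho\ne0$, the map $R^*$ is an affine homeomorphism from the probability measures on $\Delta$ onto a weak\* compact convex set $Q\subset V^*$.

Now form a tree whose vertices are the nonempty words. Join each $t$ to $t0$ and $t1$, and join $0$ to $1$. This is the $3$-regular tree, and its space of ends is $\Delta$. The sets of ends lying beyond oriented edges are exactly the cylinders $[t]$ with $t\neq\emptyset$ and their complements. The automorphism group $G$ of the tree permutes these sets transitively. An invariant probability would give each of them measure $1/2$, which is impossible.

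Transport the action of $G$ on probability measures to $Q$ by means of $R^*$. This gives an affine compact system without fixed points. If $\rho\ne0$ is a difference of two probabilities, it has total mass zero, so $N(g_*\rho)=N(\rho)$ for all $g\in G$. By (7.1),
$$\inf_{g\in G}\|R^*g_*\rho\|\ge\tfrac12N(\rho)>0.$$
The action on $Q$ is therefore norm-distal, and $V$ does not have the dual system fixed point property. ∎
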